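\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\begin{document}
\begin{center}
{\LARGE\bf The classical limit of quantum molecular}\\[1mm]
{\LARGE\bf dynamics across eigenvalue crossings}\\[5mm]
Claude. Autonomous unpublished manuscript
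\end{center}

\begin{abstract}
We derive classical molecular dynamics from quantum dynamics on the exact Born-Oppenheimer surface of any molecule, with no assumption on electronic eigenvalue crossings. Wigner measures solve a Liouville equation across the crossings and are superpositions of classical trajectories. Outside a fixed null set of phase space the limit is unique, and wave packets follow it at the optimal rate. These conclusions fail for general Lipschitz potentials with BV gradient.
\end{abstract}

\section{Introduction}

The potential energy surface of a molecule has two kinds of singularities: Coulomb poles where nuclei meet, and kinks where electronic eigenvalues cross. Both put it outside the theory of Lions and Paul \cite{LP}. Ambrosio, Friesecke and Giannoulis \cite{AFG} dealt with the poles. They showed that, along subsequences, the Wigner transforms converge to a measure which solves the Liouville equation away from the crossings. Their theorem says nothing about the dynamics at crossings, for lack of a non-concentration estimate there, and nothing about uniqueness of the limit.

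Later work followed two routes. For rough potentials with BV gradient, convergence to a unique flow is known on average over suitable random initial data \cite{AFFGP}, and for sufficiently mixed states \cite{FLP}. For individual wavefunctions, propagation is known when the potential has a prescribed type of singularity along a smooth submanifold \cite{FGL,Chabu,GW}. The crossings of a general molecule are not known to have such a structure.

Here we treat individual wavefunctions and arbitrary crossings together. The property of the surface which makes this possible is semiconcavity. It yields a sharp non-concentration estimate at the crossings, uniqueness of almost every classical trajectory, and a stability estimate for quantum states near these trajectories. We now give the precise setting.

\head{Quantum molecular dynamics}
As in \cite{AFG}, we consider $M$ nuclei of equal mass at positions $x=(R_1,\dots,R_M)\in\R^d$, $d=3M$, evolving by
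\begin{equation}\tag{SE}\label{SE}
i\eps\partial_t\Psi_\eps=H_\eps\Psi_\eps,\qquad \Psi_\eps(0)=\Psi_\eps^0,\qquad H_\eps=-\frac{\eps^2}2\Delta+U .
\end{equation}
Here $\eps\in(0,1]$ is the square root of the mass ratio, and
$$
U=U_b+U_s,\qquad U_s(x)=\sum_{\alpha<\beta}\frac{C_{\alpha\beta}}{|R_\alpha-R_\beta|},\quad C_{\alpha\beta}\ge0 .
$$
We write $\calS=\{U_s=\infty\}$ and $\Omega=\R^d\setminus\calS$. If $U_s=0$, any dimension $d$ is allowed. For a molecule with $N$ electrons and nuclear charges $Z_\alpha$ one has $C_{\alpha\beta}=Z_\alpha Z_\beta$, and $U_b(x)$ is the bottom of the spectrum of
$$
H_{e\ell}(x)=\sum_{i=1}^N\Bigl(-\frac12\Delta_{r_i}-\sum_{\alpha=1}^M\frac{Z_\alpha}{|r_i-R_\alpha|}\Bigr)+\sum_{i<j}\frac1{|r_i-r_j|}
$$
on antisymmetric states with spin. Lemma \ref{L:BO} shows that this $U_b$ satisfies
\begin{equation}\tag{H}\label{H}
U_b=U_1-U_2,\qquad U_j\in W^{1,\infty}(\R^d),\qquad f_j:=\tfrac\Lambda2|x|^2-U_j\ \text{ is convex}
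\end{equation}
for some $\Lambda\ge0$. This is all we use. We fix such a decomposition and put
$$
f=f_1+f_2,\qquad \mu=\Delta f\ge0,\qquad m_r(x)=r^{-d}\mu(B_r(x)),
$$
where $B_r(x)$ is the open ball. The measure $\mu$ dominates the Hessian of $U_b=f_2-f_1$, and $m_r(x)$ plays the role of a Lipschitz constant of $\nabla U_b$ at scale $r$ near $x$. At a kink it is of order $1/r$.

The operator $H_\eps$ is self-adjoint on $H^2(\R^d)$. We denote the $L^2$ norm by $\|\cdot\|$ and put $\hat p=-i\eps\nabla$. The standing assumption of \cite{AFG,AFFGP},
\begin{equation}\tag{B}\label{B}
\Psi_\eps^0\in H^2(\R^d),\qquad\|\Psi_\eps^0\|=1,\qquad\sup_\eps\|H_\eps\Psi_\eps^0\|<\infty ,
\end{equation}
is imposed only where stated.

\head{The Wigner picture}
The Wigner transform of the solution is
$$
W_\eps(x,p,t)=\frac1{(2\pi)^d}\int_{\R^d}\Psi_\eps(x+\tfrac{\eps y}2,t)\,\overline{\Psi_\eps(x-\tfrac{\eps y}2,t)}\,e^{-ip\cdot y}\dd y .
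$$
It is tested against the Lions-Paul space $\calA$, whose norm is $\|\phi\|_\calA=\int\sup_x|\calF_p\phi(x,y)|\dd y$, where $\calF_p\phi(x,y)=\int e^{-ip\cdot y}\phi(x,p)\dd p$. By the Cauchy-Schwarz inequality, the Wigner transform is a bounded Lipschitz map from the unit ball of $L^2$ to $\calA'$, uniformly in $\eps$. We measure how far a state $\psi$ is from a phase space point $z=(x_0,p_0)$ by
$$
D_\eps(\psi,z)=\bigl\|\min\{1,|x-x_0|\}\psi\bigr\|+\bigl\|\min\{1,|\hat p-p_0|\}\psi\bigr\| .
$$

\head{Limit dynamics}
For $x\in\Omega$ let $\partial U(x)$ be the Clarke gradient, that is, the convex hull of all limits of $\nabla U(x_n)$ with $x_n\to x$. It equals $\{\nabla U(x)\}$ wherever $U$ is $C^1$ near $x$.

\begin{definition}
A {\em trajectory} is a locally Lipschitz curve $\gamma=(X,P)$ in $\Omega\times\R^d$ with
\begin{equation}\tag{MD}\label{MD}
\dot X=P,\qquad\dot P\in-\partial U(X)\qquad\text{for a.e. }t .
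\end{equation}
A trajectory defined on $\R$ is {\em regular} if
\be\label{reg}
\sup_{r>0}\int_{-T}^Tm_r(X(t))\dd t<\infty\qquad\text{for all }T>0 .
\ee
The set of initial points $\gamma(0)$ of regular trajectories is denoted by $\calR$.
\end{definition}
The inclusion is in fact an equation. By Lemma \ref{L:force} there is a Borel force field $F(x,p)\in-\partial U(x)$ such that every trajectory satisfies $\dot P=F(X,P)$ a.e. The corresponding Liouville equation is
\begin{equation}\tag{LE}\label{LE}
\partial_tW+p\cdot\nabla_xW+\mathrm{div}_p(FW)=0 .
\end{equation}
It is linear, does not depend on the initial data, and is the usual one away from crossings.

\head{Main result}
\begin{theorem}\label{main}
Let $U$ be the Born-Oppenheimer surface of any molecule, or more generally let $U=U_b+U_s$ with $U_b$ as in \eqref{H}. Let $\Psi^0_\eps$, $\eps\to0$, be normalized in $L^2(\R^d)$, and suppose that $W_\eps(\cdot,0)$ converges in $\mathcal D'$ to a measure $W_0$ with $W_0(\Omega\times\R^d)=1$. Then:
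\\[1mm]
(i) (Compactness) Along a subsequence, $W_\eps(\cdot,t)$ converges weak* in $\calA'$, locally uniformly in $t$, to probability measures $W(t)$ on $\Omega\times\R^d$.
\\[1mm]
(ii) (Limit equation across crossings) Every such limit solves \eqref{LE} in $\mathcal D'(\Omega\times\R^d\times\R)$, and in $\mathcal D'(\R^{2d+1})$ if \eqref{B} holds. For each $T$ there is a probability measure $\eta$ on the trajectories on $[-T,T]$ such that $W(t)$ is the law of $\gamma(t)$ under $\eta$ for all $|t|\le T$.
\\[1mm]
(iii) (Non-concentration at crossings) If \eqref{B} holds, then, with $C$ independent of $\eps$ and $T$,
$$
\sup_{r>0}\int_{-T}^T\!\int_{\R^d}m_r(x)\,|\Psi_\eps(x,t)|^2\dd x\dd t\le C(1+T)\,\eps^{-2/3}.
$$
(iv) (Uniqueness) The set $\calR$ is Borel and has full Lebesgue measure in $\R^{2d}$. Exactly one trajectory $t\mapsto\Phi_t(z)$ starts at each $z\in\calR$, and $\Phi_t$ preserves Lebesgue measure. If $W_0(\calR)=1$, for instance if $W_0$ is absolutely continuous, then the whole sequence converges and $W(t)=(\Phi_t)_\#W_0$.
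\\[1mm]
(v) (Optimal rate) For every $z\in\calR$ and $T>0$ there is a constant $C_{z,T}$ such that, for all $\eps\in(0,1]$ and all $\psi\in L^2(\R^d)$,
$$
D_\eps\bigl(e^{-itH_\eps/\eps}\psi,\Phi_t(z)\bigr)\le C_{z,T}\,D_\eps(\psi,z)\qquad\text{for }|t|\le T .
$$
\end{theorem}

\noindent{\bf Remarks}
1) For molecules, (i) and (ii) remove from \cite[Theorem 1.1]{AFG} the exclusion of crossings. They also dispense with \eqref{B}, except for writing the equation across $\calS$. The energy may be infinite. As in \cite{AFG}, the starting point is \eqref{SE}. We make no claim about the validity of the Born-Oppenheimer approximation itself at crossings.
\\[2mm]
2) The flow $\Phi$ is the regular Lagrangian flow used in \cite{AFFGP,FLP}. The first of these papers proves convergence in probability for random families obeying averaged density bounds. The second assumes that the density matrix is at most $C\eps^d\,\mathrm{Id}$, which excludes pure states. In (iv) the only condition is on the limit $W_0$. For example, for almost every $z$, {\em every} sequence concentrating at $z$ follows $\Phi_t(z)$.
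\\[2mm]
3) Those two papers allow all Lipschitz $U_b$ with $\nabla U_b\in BV_{loc}$, a larger class than \eqref{H}. Section \ref{S:counter} shows that (ii), (iv) and (v) are false in that class.
\\[2mm]
4) Consider conical potentials $V_0+w|g|$, with $V_0,w,g$ smooth and $g$ a submersion on its zero set. Fermanian-Kammerer, G\'erard and Lasser \cite{FGL} proved propagation along trajectories which meet $\{g=0\}$ non-tangentially, and Chabu \cite{Chabu} obtained the limit equation on the tangential set as well. After a cutoff at infinity these potentials satisfy \eqref{H}. Our proof needs no information on the singular set and no two-microlocal measures.
\\[2mm]
5) For the wave packets $\eps^{-\alpha d/2}e^{ip_0\cdot x/\eps}\varphi(\eps^{-\alpha}(x-x_0))$ with Schwartz profile $\varphi$, (v) gives an error $O(\eps^\alpha+\eps^{1-\alpha})$. For $\alpha=\frac12$ this is $O(\sqrt\eps)$, the rate known for Lipschitz forces (see Golse and Paul \cite{GP}, whose quadratic cost is the model for $D_\eps$). It is optimal, because $D_\eps(\psi,z)\ge c\sqrt\eps\|\psi\|$ always holds; see the end of Section \ref{S:packets}.
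\\[2mm]
6) The exponent in (iii) is optimal under \eqref{H}. Take $d=1$ and $U=-e^{-|x|}$, so that $\mu\ge2\delta_0$. The ground state $\varphi_\eps$ is symmetric decreasing, and a trial function of width $\eps^{2/3}$ shows that its energy is at most $-1+C\eps^{2/3}$. So half of its mass lies in $|x|\le C'\eps^{2/3}$, and $\varphi_\eps(0)^2\ge c\eps^{-2/3}$. Here $W(t)=\delta_{(0,0)}$, so the values of $F$ on the kinks do matter.
\\[2mm]
7) An exceptional set in (iv) and (v) is unavoidable. For $U=e^{-|x|}$, packets at rest at points tending slowly to $0$ from the right, or from the left, have the same $W_0$ and leave in opposite directions. See \cite{Chabu} for finer examples.

\section{Classical dynamics on Born-Oppenheimer surfaces}

We first verify \eqref{H}, for the ground state surface and also for the excited ones.

\begin{lemma}\label{L:BO}
Let $E_1(x)\le E_2(x)\le\dots$ be the min-max values of $H_{e\ell}(x)$. For each $k$, the sum $S_k=E_1+\dots+E_k$ is bounded and Lipschitz, and $\frac\Lambda2|x|^2-S_k$ is convex for some $\Lambda$. Hence every $E_k=S_k-S_{k-1}$ satisfies \eqref{H}.
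\end{lemma}
{\bf Proof} By Hardy's inequality we have, uniformly in $x$, that $H_{e\ell}(x)\ge-C$, $E_k(x)\le C_k$ and $\|\psi\|_{H^2}\le C(\|H_{e\ell}(x)\psi\|+\|\psi\|)$. The number $S_k(x)$ is the infimum of $\sum_{i\le k}\langle\psi_i,H_{e\ell}(x)\psi_i\rangle$ over orthonormal families. It suffices to use families in the spectral subspace $\{H_{e\ell}(x)\le E_k(x)+1\}$. So the infimum may be restricted to $\|\psi_i\|_{H^2}\le C_*$, a class independent of $x$.

For normalized $\psi$ in this class,
$$
\langle\psi,H_{e\ell}(x)\psi\rangle=c_\psi-\sum_\alpha Z_\alpha\bigl(\rho_\psi*|\cdot|^{-1}\bigr)(R_\alpha),\qquad\rho_\psi(r_1)=N\|\psi(r_1,\cdot)\|^2,
$$
where $c_\psi$ is bounded and independent of $x$. The embedding $H^2(\R^3)\subset C^{0,1/2}(\R^3)$ holds for Hilbert space valued functions, by the usual Fourier proof. Thus $\rho_\psi$ is uniformly bounded in $L^1\cap C^{0,1/2}$. Its Newtonian potential is then uniformly bounded in $C^2(\R^3)$: use \cite[Lemma 4.2]{GT} within unit distance, and the $L^1$ bound beyond. Hence $S_k$ is the infimum of a bounded subset of $C^2(\R^d)$, which gives all three properties.\qed

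From now on $U_b$ is any function satisfying \eqref{H}. We use the following facts from \cite[Chapter 2]{Clarke}. The Clarke gradient has nonempty compact convex values, is upper semicontinuous, obeys the mean value theorem, and agrees with the subdifferential for convex functions. Also $\partial U=\partial U_b+\nabla U_s$, $\partial U_b\subset\partial f_2-\partial f_1$ and $\partial f=\partial f_1+\partial f_2$.

Let $\zeta_r\ge0$ be a standard even mollifier supported in $B_r(0)$. For locally Lipschitz $h$, the vector $\nabla(h*\zeta_r)(x)$ lies in the convex hull of $\partial h(\overline B_r(x))$. Mollification preserves \eqref{H} with the same constants and replaces $\mu$ by $\mu*\zeta_r$.

\begin{lemma}\label{L:osc}
We have $m_r\le C(1+1/r)$. For $h=U_b$ and $h=f$,
\be\label{osc}
\mathrm{diam}\,\partial h(\overline B_r(x))\le C_d\,r\,m_{4r}(x) .
\ee
\end{lemma}
{\bf Proof} For the first bound, test $\mu=2d\Lambda-\Delta(U_1+U_2)$ with a cutoff function and integrate by parts once. For the second, note that $D^2f_j$ is a nonnegative matrix of measures with trace at most $\mu$. Two applications of Poincar\'e's inequality give an affine function $l$ with $\int_{B_{4r}(x)}|f_j-l|\le Cr^2\mu(B_{4r}(x))$. The Lipschitz constant on $B_{2r}(x)$ of the convex function $f_j-l$ is at most $Cr^{-d-1}\int_{B_{4r}(x)}|f_j-l|$, see \cite[Section 6.3]{EG}. This proves \eqref{osc} for $f_1$ and $f_2$, and hence for $U_b$ and $f$.\qed

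\head{Conservation of energy and truncation}
Let $(X,P)$ be a trajectory and $q\in\partial f_j(X(t))$. The function $s\mapsto f_j(X(s))-q\cdot X(s)$ is minimal at $s=t$. So $\frac{\mathrm d}{\mathrm dt}f_j(X(t))=q\cdot P(t)$ whenever this derivative exists. It follows that, for a.e.\ $t$, $\frac{\mathrm d}{\mathrm dt}U(X)=q\cdot P$ for all $q\in\partial U(X)$. Therefore $\frac12|P|^2+U(X)$ is constant, and $X$ keeps a positive distance from $\calS$.

Given $E$, choose a smooth nondecreasing $\beta$ with $\beta(s)=s$ for $s\le E+\|U_b\|_\infty+1$ and $\beta$ constant for large $s$. Then $U$ and $\widetilde U=U_b+\beta(U_s)$ have the same trajectories of energy at most $E$, and they agree near these trajectories. The function $\beta(U_s)$ is smooth with bounded derivatives, so it can be absorbed into $U_1$ after increasing $\Lambda$. This changes $m_r$ by a uniformly bounded amount and does not affect \eqref{reg}. We call this reduction to the case $U_s=0$ {\em truncation}.

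\begin{lemma}\label{L:compact}
A trajectory defined on $\R$ starts at every point of $\Omega\times\R^d$. The trajectories on $[-T,T]$ which start in a given compact subset of $\Omega\times\R^d$ form a compact subset of $C([-T,T];\R^{2d})$. If $U_s=0$, any sequence of trajectories of $U*\zeta_{1/n}$ with bounded initial points has a subsequence converging locally uniformly to a trajectory of $U$.
\end{lemma}
{\bf Proof} By truncation assume $U_s=0$. In both situations the accelerations $\dot P_n$ are bounded. So a subsequence converges locally uniformly to some $(X,P)$, with $\dot P_n\to\dot P$ weak* in $L^\infty$. For each $v\in\R^d$, upper semicontinuity gives $\limsup_n(-v\cdot\dot P_n)\le\max_{q\in\partial U(X)}v\cdot q$ a.e. By Fatou's lemma $-v\cdot\dot P$ obeys the same bound. Since $\partial U(X)$ is convex, \eqref{MD} follows. The mollified case also gives existence.\qed

\begin{lemma}\label{L:force}
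There is a Borel map $F$ on $\Omega\times\R^d$ with $F(x,p)\in-\partial U(x)$ such that every trajectory satisfies $\dot P=F(X,P)$ a.e.
\end{lemma}
{\bf Proof} For $k\in\N$ and $h>0$ put
$$
e_k(x,p,a,h)=\sup_{q\in\partial f(x)}\mathrm{dist}\Bigl(q,\ \partial f\bigl(\overline B_{h^2/k}(x+hp+\tfrac{h^2}2a)\bigr)\Bigr).
$$
Call $a$ {\em admissible} at $(x,p)$ if $a\in-\partial U(x)$ and, for every $k$, $n\int_0^{1/n}e_k\dd h\to0$ as $n\to\infty$. Upper semicontinuous compact-valued maps are Borel for the Hausdorff metric $d_H$, so the admissible triples form a Borel set.

Along a trajectory, $\dot P(t)$ is admissible at $(X(t),P(t))$ for a.e.\ $t$. Indeed, if $\dot P(t)$ exists, then $X(t+h)$ lies in the ball above for small $h$, and so $e_k\le d_H(\partial f(X(t)),\partial f(X(t+h)))$. It remains to note that a.e.\ $t$ is a Lebesgue point of $t\mapsto\partial f(X(t))$, a locally bounded Borel map into a separable metric space.

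Next, at most one vector is admissible at $(x,p)$. Let $a$ and $a'$ be admissible. Since $\partial U(x)-\partial U(x)\subset\partial f(x)-\partial f(x)$, we can write $a-a'=q'-q$ with $q,q'\in\partial f(x)$. Fix $k$, and choose $h_n\to0$ along which $e_k\to0$ for both $a$ and $a'$. We obtain $q_n\in\partial f(y_n)$ and $q_n'\in\partial f(y_n')$ with
$$
q_n\to q,\qquad q_n'\to q',\qquad\bigl|y_n-y_n'-\tfrac{h_n^2}2(a-a')\bigr|\le\tfrac{2h_n^2}k .
$$
By convexity $(q_n-q_n')\cdot(y_n-y_n')\ge0$. Dividing by $h_n^2/2$ and passing to the limit gives $|a-a'|^2\le\frac4k|a-a'|$. Since $k$ is arbitrary, $a=a'$.

Let $F(x,p)$ be the admissible vector if there is one, and the element of least norm of $-\partial U(x)$ otherwise. Injective Borel images of Borel sets are Borel (Lusin-Souslin), so $F$ is Borel.\qed

\section{Justification of the Liouville equation across crossings}

We need the following results of \cite{AFG} (Theorem 1.1 (i), (ii) and Lemmas 2.1, 3.2, 5.1 there), which hold for all $U_b\in W^{1,\infty}$. Under \eqref{B},
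\be\label{apriori}
\sup_{\eps,t}\bigl(\|\hat p\Psi_\eps(t)\|+\|U_s\Psi_\eps(t)\|\bigr)<\infty ,
\ee
and for $\phi\in C_0^\infty(\R^{2d+1})$ one has, with $x_\pm=x\pm\frac{\eps y}2$,
\be\label{WE}
\int W_\eps\,(\partial_t+p\cdot\nabla_x)\phi=\frac i{(2\pi)^d}\int\frac{U(x_+)-U(x_-)}\eps\,\Psi_\eps(x_+,t)\overline{\Psi_\eps(x_-,t)}\,\calF_p\phi\dd(x,y,t).
\ee
If moreover $\{|\Psi_\eps^0|^2\}$ is tight, a subsequence of $W_\eps$ converges in the sense of Theorem \ref{main} (i) to a weakly continuous path of probability measures. By lower semicontinuity, \eqref{apriori} implies for every limit that
\be\label{moments}
\sup_t\int(|p|^2+U_s^2)\dd W(t)<\infty .
\ee
Note also that $|\nabla U_s|\le CU_s^2$.

We also use Ambrosio's superposition principle \cite[Theorem 3.4]{AC}. Suppose a weakly continuous path of probability measures solves $\partial_tW+\mathrm{div}(bW)=0$ on a compact time interval, with $b$ Borel and $\iint|b|\dd W(t)\dd t<\infty$. Then the $W(t)$ are the time marginals of a probability measure on absolutely continuous integral curves of $b$.

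\head{Proof of Theorem \ref{main} (i) and (ii)}
We use part (iii), which is proved independently in Section \ref{S:apriori}. In Steps 1--3 we assume \eqref{B} and tightness, and we let $W$ be a limit as above.

\head{Step 1: Replacing the difference quotient by a smoothed gradient}
Let $\phi\in C_0^\infty(\Omega\times\R^d\times\R)$. We smooth at a scale between $\eps$ and $\eps^{2/3}$, and put
$$
r=\eps^{5/6},\qquad G_\eps=\nabla(U_b*\zeta_r),\qquad a_\eps=\bigl(\partial_t+p\cdot\nabla_x-(G_\eps+\nabla U_s)\cdot\nabla_p\bigr)\phi .
$$
We claim that
\be\label{claim}
\int W_\eps\,a_\eps\dd(x,p,t)\to0 .
\ee
Since $iy\calF_p\phi=\calF_p\nabla_p\phi$, this integral equals the right side of \eqref{WE} with the difference quotient replaced by
$$
\Theta_\eps(x,y)=\frac{U(x_+)-U(x_-)}\eps-(G_\eps+\nabla U_s)(x)\cdot y .
$$
Consider first $|y|>r/\eps=\eps^{-1/6}$. By \eqref{apriori} and the Cauchy-Schwarz inequality in $x$, this region contributes at most $C\eps^{-1}\int_{|y|>\eps^{-1/6}}|y|\sup_x|\calF_p\phi|\dd(y,t)$. This tends to zero because $\calF_p\phi$ is a Schwartz function.

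Now let $|y|\le r/\eps$, with $x$ in the projection of the support of $\phi$ and $\eps$ small. The mean value theorem and \eqref{osc} give
$$
|\Theta_\eps|\le Cr|y|\,(1+m_{4r}(x))\le Cr|y|\,(1+m_{5r}(x_+))^{1/2}(1+m_{5r}(x_-))^{1/2}.
$$
By the Cauchy-Schwarz inequality and (iii), this region contributes at most $Cr\eps^{-2/3}=C\eps^{1/6}$. This proves \eqref{claim}.

\head{Step 2: Locating the limit force}
To pass to the limit in $G_\eps W_\eps$ we need positivity. Let $\sigma=\eps^{11/12}$ and
$$
\widetilde W_\eps=W_\eps*\Gamma_\eps,\qquad\Gamma_\eps(x,p)=(\pi\eps)^{-d}e^{-|x|^2/\sigma^2-\sigma^2|p|^2/\eps^2}.
$$
This is the Husimi transform for a Gaussian window of width $\sigma$, so $\widetilde W_\eps(\cdot,t)$ is a probability density. Under $\calF_p$, convolution with $\Gamma_\eps$ becomes convolution in $x$ with a Gaussian of width $\sigma$, followed by multiplication by $e^{-\eps^2|y|^2/4\sigma^2}$. For every $n$ we have $|\calF_pa_\eps|+r|\nabla_x\calF_pa_\eps|\le C_n(1+|y|)^{-n}$. Hence
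$$
\sup_t\|a_\eps*\Gamma_\eps-a_\eps\|_\calA\le C\Bigl(\frac\sigma r+\frac{\eps^2}{\sigma^2}\Bigr)\to0 .
$$
So \eqref{claim} holds for $\widetilde W_\eps$ too. The same estimate for a fixed test function shows that $\widetilde W_\eps\to W$.

Since $G_\eps$ is bounded, a subsequence of $G_\eps\widetilde W_\eps$ converges locally weak* to a measure $G\dd W(t)\dd t$, with $G(x,p,t)$ bounded and Borel. For $v\in\R^d$ and $\delta\ge r$ we have
$$
v\cdot G_\eps(x)\le\max\{v\cdot q:\ q\in\partial U_b(\overline B_\delta(x))\}.
$$
The right side is bounded and upper semicontinuous, and $\widetilde W_\eps\ge0$. So the inequality passes to $G$. Letting $\delta\to0$, with $v$ in a countable dense set, we get $G(x,p,t)\in\partial U_b(x)$ almost everywhere for $\dd W(t)\dd t$. Moreover
\be\label{LEG}
\iint\bigl(\partial_t+p\cdot\nabla_x-(G+\nabla U_s)\cdot\nabla_p\bigr)\phi\dd W(t)\dd t=0 .
\ee

\head{Step 3: Decomposition into trajectories}
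Let $\phi\in C_0^\infty(\R^{2d+1})$, and let $\theta\in C_0^\infty(\R)$ equal $1$ near $0$. Apply \eqref{LEG} to $\theta(\delta U_s)\phi$. We have $|\nabla\theta(\delta U_s)|\le C\delta U_s^2$, so by \eqref{moments} and dominated convergence we may let $\delta\to0$. Thus \eqref{LEG} holds for $\phi$.

By \eqref{moments} the superposition principle applies to $b=(p,-G-\nabla U_s)$. It gives a measure $\eta$ on absolutely continuous curves with marginals $W(t)$. For $\eta$-a.e.\ curve, $X(0)\in\Omega$ and \eqref{MD} holds a.e. Energy is conserved as long as $X$ stays in $\Omega$, so $X$ never reaches $\calS$. Hence $\eta$ is concentrated on trajectories.

\head{Step 4: General initial data}
Choose $\chi_k\in C_0^\infty(\Omega)$ and $\theta_k\in C_0^\infty(\R^d)$ with values in $[0,1]$, tending to $1$ pointwise on $\Omega$ and $\R^d$ respectively. Let $\Psi_\eps^{0,k}$ be the normalization of $\chi_k(x)\theta_k(\hat p)\Psi_\eps^0$. By the semiclassical symbol calculus and $W_0(\Omega\times\R^d)=1$, these states have the Wigner measure $c_k\chi_k^2\theta_k^2W_0$ with $c_k\to1$, and
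\be\label{approx}
\lim_{k\to\infty}\limsup_{\eps\to0}\|\Psi_\eps^{0,k}-\Psi_\eps^0\|=0 .
\ee
For fixed large $k$ and small $\eps$ they are tight and satisfy \eqref{B}, because $U$ is bounded on the support of $\chi_k$. Along a diagonal subsequence we obtain limits $W^k(t)$ for all such $k$. The propagator is unitary, so \eqref{approx} holds for the solutions, uniformly in $t$. It follows that $W_\eps(\cdot,t)$ converges weak* in $\calA'$, locally uniformly in $t$, to $W(t)=\lim_kW^k(t)$. Every limit of $W_\eps$ arises in this way.

Let $\eta^k$ be the measure given by Step 3 for $W^k$. Its initial marginal is at most $2W_0$ for large $k$. By Lemma \ref{L:compact}, the $\eta^k$ are therefore tight, and any limit $\eta$ is concentrated on trajectories. Its marginals are the $W(t)$. This proves (i) and the representation in (ii).

Finally, by Lemma \ref{L:force}, every trajectory satisfies
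$$
\frac{\mathrm d}{\mathrm dt}\phi(\gamma(t),t)=\bigl(\partial_t\phi+p\cdot\nabla_x\phi+F\cdot\nabla_p\phi\bigr)(\gamma(t),t)\quad\text{a.e.}
$$
Integration in $t$ and $\eta$ gives \eqref{LE}. Fubini's theorem applies if $\phi$ is supported in $\Omega\times\R^d\times\R$, where $F$ is locally bounded. Under \eqref{B} it applies to all $\phi$, by \eqref{moments}.\qed

\section{Almost every trajectory is regular}

For general Sobolev vector fields, trajectories need not be almost everywhere unique, even when the regular Lagrangian flow is \cite{BCD}. Two features help here. The bound \eqref{osc} controls the force at {\em all} points near $x$, like the one-sided estimate of Caravenna and Crippa \cite{CC}. And the equation is of second order, which Champagnat and Jabin \cite{CJ} exploited in another way. The idea of integrating averages of the derivative of the field along the flow goes back to Crippa and De Lellis \cite{CD}.

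For $\tau>0$ put $|(x,p)|_\tau=|x|+\tau|p|$. Let $c_0=1/(4C_d)$, with $C_d$ from \eqref{osc}.

\begin{lemma}\label{L:stable}
Let $U_s=0$ and $\rho>0$. Let $\gamma=(X,P)$ and $\gamma'=(X',P')$ be trajectories on an interval $I$ of length $\tau$, and suppose $\tau\int_Im_{16\rho}(X(t))\dd t\le c_0$. If $|\gamma'-\gamma|_\tau\le\rho$ at some time in $I$, then $|\gamma'-\gamma|_\tau\le4\rho$ throughout $I$.
\end{lemma}
{\bf Proof} Consider the maximal interval around that time on which $|X'-X|\le4\rho$. There \eqref{osc} gives $\tau\int|\dot P'-\dot P|\dd t\le4C_d\rho c_0=\rho$. Integrating, we find $\tau|P'-P|\le2\rho$ and $|X'-X|\le2\rho$. So the maximal interval is $I$.\qed

\head{Proof of Theorem \ref{main} (iv)}
Let $\calR_{T,K}$ be the set of initial points of trajectories on $[-T,T]$ for which the supremum in \eqref{reg} is at most $K$. It is closed in $\Omega\times\R^d$, by Lemma \ref{L:compact} and the lower semicontinuity of $m_r$. Only one trajectory on $[-T,T]$ starts at each of its points: truncate, apply Lemma \ref{L:stable} on successive short intervals, and let $\rho\to0$. Hence $\calR=\bigcap_{T\in\N}\bigcup_{K\in\N}\calR_{T,K}$ is Borel. By Lemma \ref{L:compact}, $\Phi_t$ is continuous on $\calR$. If $W_0(\calR)=1$, then (ii) forces $W(t)=(\Phi_t)_\#W_0$ for every limit, and the whole sequence converges.

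It remains to prove the statements about Lebesgue measure. By truncation we assume $U_s=0$.

\head{Step 1: A maximal inequality on short time intervals}
Suppose that $U_1,U_2$ are smooth, with flow $(X(t,z),P(t,z))$, and let $\mathcal B\subset\R^{2d}$ be a ball. Call $r>0$ {\em bad} for $z$ if $\tau\int_0^\tau m_r(X(t,z))\dd t>c_0$. Let $E$ be the open set of those $z\in\mathcal B$ which have a bad radius. We claim that
\be\label{maximal}
|E|\le C\tau^2\qquad\text{for }\tau\le\tau_0,
\ee
where $C$ and $\tau_0\le1$ depend only on $\mathcal B$ and the constants in \eqref{H}.

Since $m_r\le C(1+1/r)$, all bad radii are less than $\tau$ if $\tau_0$ is small. For $z\in E$ choose a bad radius $r(z)$ such that no $r\ge2r(z)$ is bad. Define the tube
$$
\calT(z)=\{(t,x,p):\ 0<t<\tau,\ |x-X(t,z)|<r(z),\ \tau|p-P(t,z)|<r(z)\}.
$$
All tubes lie in $(0,\tau)\times\mathcal B'$ for a fixed ball $\mathcal B'$. For the measure $\nu=\mathrm dt\otimes\mu\otimes\mathrm dp$ we have $\nu((0,\tau)\times\mathcal B')\le C\tau$, while
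$$
\nu(\calT(z))=|B_1|\frac{r(z)^{2d}}{\tau^d}\int_0^\tau m_{r(z)}(X(t,z))\dd t\ge\frac{c}{\tau}\,\frac{r(z)^{2d}}{\tau^d}.
$$
Now make Vitali's selection: go through the dyadic ranges of $r(z)$ in decreasing order, each time adding a maximal family of tubes disjoint from each other and from those already chosen. We get disjoint tubes $\calT(z_i)$, with radii $r_i$, such that each $\calT(z)$ meets some $\calT(z_i)$ with $r(z)\le2r_i$.

At a time when these two tubes meet, the two trajectories are within $6r_i$ in the norm $|\cdot|_\tau$. The radius $96r_i$ is not bad for $z_i$, so Lemma \ref{L:stable} gives $|z-z_i|_\tau\le24r_i$. Therefore
$$
|E|\le C\sum_i\frac{r_i^{2d}}{\tau^d}\le C\tau\sum_i\nu(\calT(z_i))\le C\tau^2 .
$$

\head{Step 2: Long times and rough potentials}
Fix $T$ and a ball $\mathcal B_0$. Let $\Phi^n_t=(X^n,P^n)$ be the flow of $U*\zeta_{1/n}$, and let $m^n_r$ be the corresponding averages. Choose a ball $\mathcal B$ containing $\Phi^n_t(\mathcal B_0)$ for all $n$ and all $|t|\le T$. Let $\tau=T/l$ with $l\in\N$ large, and let $E_n$ be the set from Step 1.

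The flow $\Phi^n$ preserves Lebesgue measure. So by \eqref{maximal} the set $E_n^*=\bigcup_{k=-l}^{l-1}\Phi^n_{-k\tau}(E_n)$ has measure at most $CT\tau$. For $z\in\mathcal B_0\setminus E_n^*$,
$$
\sup_{r>0}\int_{-T}^Tm^n_r(X^n(t,z))\dd t\le K:=2lc_0/\tau .
$$
By Fatou's lemma, each $z\in\mathcal B_0$ outside a set of measure $CT\tau$ avoids infinitely many $E_n^*$. Along a subsequence of these $n$, $X^n(\cdot,z)$ converges to a trajectory $X$ of $U$. Since balls are open, $m_r(X(t))\le\liminf m^n_r(X^n(t,z))$, and thus $z\in\calR_{T,K}$. Letting $l\to\infty$, and then exhausting in $\mathcal B_0$ and $T$, we see that $\calR$ has full measure.

By uniqueness, $\Phi^n_t\to\Phi_t$ on $\calR$. Fatou's lemma gives $\int\varphi\circ\Phi_t\le\int\varphi$ for continuous $\varphi\ge0$. The same holds for the inverse $\Phi_{-t}$ of the bijection $\Phi_t:\calR\to\calR$, so $\Phi_t$ preserves Lebesgue measure.\qed

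\section{Propagation of wave packets}\label{S:packets}

A wavefunction occupies all distances from the classical trajectory at once. A Gronwall argument for its variance would therefore need a bound on $\int\sup_rm_r(X(t))\dd t$. This integral diverges for a trajectory which crosses a kink along a hypersurface, even at a right angle. In \eqref{reg} the supremum is outside the integral, so we estimate each scale separately.

Let $A=(-\Delta+|y|^2)^{1/2}\ge1$ on $L^2(\R^d_y)$.

\begin{lemma}\label{L:core}
There are $\theta_0>0$ and $C$, depending only on $d$, with the following property. Let $I$ be a compact interval. Let $V(y,s)$ and $Q(y,s)$ be real, measurable in $s$, and smooth in $y$ with polynomially bounded derivatives. Suppose that $|\Delta V|\le\Delta Q$ and that
$$
\kappa_r(s):=\sup_y\frac{|\nabla V(y,s)|+|\nabla Q(y,s)|}{1+|y|^2/r^2}\quad\text{satisfies}\quad\int_I\kappa_r\dd s\le\theta_0r\quad\text{for all }r\ge1 .
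$$
Let $u$ be a Lipschitz curve in Schwartz space with $i\partial_su=\frac12A^2u+Vu$ for a.e.\ $s\in I$. Then $\|Au(s)\|\le C\|Au(s_0)\|$ for all $s,s_0\in I$.
\end{lemma}
{\bf Proof} Let $r$ and $R$ range over $1,2,4,\dots$, and put
$$
\Pi_r=\mathbf 1_{[r,2r)}(A),\qquad a_r=\sup_{s\in I}\|\Pi_ru(s)\|,\qquad g_R=\frac{R^2}{R^2+A^2}.
$$
The main point is the commutator bound
\be\label{comm}
\|[V,g_R]\Pi_ru\|\le C\,\frac{\kappa_r}r\,\min\{1,(r/R)^{3/2}\}\,a_r .
\ee
We have $[V,g_R]=R^{-2}g_R[A^2,V]g_R$ and $[A^2,V]=-(\Delta V)-2\nabla V\cdot\nabla$. Let $\varphi$ be a Schwartz function of norm one, and set
$$
v=g_R\varphi,\qquad u_r=g_R\Pi_ru,\qquad w=1+|y|^2/r^2 .
$$
Then $\|v\|\le1$, $\|\nabla v\|\le R$, $|\nabla w|\le w/r$ and $\|u_r\|\le R^2(R^2+r^2)^{-1}a_r$. The standard bounds $\|y^\alpha\partial^\beta\psi\|\le C\|A^{|\alpha|+|\beta|}\psi\|$ give $\|wu_r\|\le C\|u_r\|$ and $\|w\nabla u_r\|\le Cr\|u_r\|$. Hence
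$$
|\langle v,\nabla V\cdot\nabla u_r\rangle|\le C\kappa_rr\|u_r\| .
$$
Integrating by parts and using $|\nabla Q|\le\kappa_rw$, we also get
\begin{align*}
\int\Delta Q\,w^{-1}|v|^2&\le\kappa_r\bigl(r^{-1}\|v\|^2+2\|v\|\|\nabla v\|\bigr)\le3\kappa_rR,\\
\int\Delta Q\,w\,|u_r|^2&\le\kappa_r\bigl(r^{-1}\|wu_r\|^2+2\|wu_r\|\|w\nabla u_r\|\bigr)\le C\kappa_rr\|u_r\|^2 .
\end{align*}
Since $|\Delta V|\le\Delta Q$, the Cauchy-Schwarz inequality yields $|\langle v,(\Delta V)u_r\rangle|\le C\kappa_r\sqrt{rR}\,\|u_r\|$. So the left side of \eqref{comm} is at most $C\kappa_r(r+\sqrt{rR})(R^2+r^2)^{-1}a_r$, which proves \eqref{comm}.

The function $(1-g_R)u$ solves the same equation as $u$, with the source term $[V,g_R]u$. Also $\|\Pi_Ru\|\le2\|(1-g_R)u\|$. The $L^2$ energy estimate and \eqref{comm} therefore give
$$
Ra_R\le2R\|(1-g_R)u(s_0)\|+C\theta_0\sum_r\min\Bigl\{\frac Rr,\Bigl(\frac rR\Bigr)^{1/2}\Bigr\}\,ra_r .
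$$
Take the $\ell^2$ norm in $R$. The first term contributes at most $C\|Au(s_0)\|$, because $\sum_RR^2\lambda^4(R^2+\lambda^2)^{-2}\le C\lambda^2$. By Young's inequality the second contributes at most $C\theta_0\|(ra_r)\|_{\ell^2}$. This is finite, since $a_r\le r^{-2}\sup_s\|A^2u(s)\|$, and for small $\theta_0$ it can be absorbed on the left. As $\|Au(s)\|\le2\|(ra_r)\|_{\ell^2}$, the lemma follows.\qed

\head{Proof of Theorem \ref{main} (v)}
Write $z=(x_0,p_0)$ and $\Phi_t(z)=(X(t),P(t))$. Let $D^\infty_\eps(\psi,z)=\||x-x_0|\psi\|+\||\hat p-p_0|\psi\|$. Constants may depend on $U$, $z$ and $T$, but not on $\eps$ or $\psi$.

\head{Step 1: The case $U_s=0$}
We show that for Schwartz functions $\psi$ and $|t|\le T$,
\be\label{variance}
D^\infty_\eps\bigl(e^{-itH_\eps/\eps}\psi,\Phi_t(z)\bigr)\le CD^\infty_\eps(\psi,z).
\ee
Let $K$ be the supremum in \eqref{reg}. Let $\tau\in(0,1]$, to be chosen below, and put $\ell=\sqrt{\eps\tau}$. For $0<\delta\le\ell$ let $U^\delta=U*\zeta_\delta$ and $f^\delta=f*\zeta_\delta$. Let $\Psi^\delta$ solve \eqref{SE} with potential $U^\delta$ and initial state $\psi$. It is a smooth curve in Schwartz space. Define $u$ by
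$$
\Psi^\delta(x,t)=\ell^{-d/2}\exp\Bigl(\frac i\eps\Bigl[P(t)\cdot(x-X(t))+\frac12\int_0^t|P|^2\Bigr]\Bigr)\,u\Bigl(\frac{x-X(t)}\ell,\frac t\tau\Bigr).
$$
A direct computation gives $i\partial_su=\frac12A^2u+Vu$, with $V$ as follows; we define $Q$ alongside it:
\begin{align*}
V(y,s)&=\frac\tau\eps\bigl(U^\delta(X+\ell y)+\ell\dot P\cdot y\bigr)-\frac{|y|^2}2,\\
Q(y,s)&=\frac\tau\eps\bigl(f^\delta(X+\ell y)-\ell\nabla f^\delta(X)\cdot y\bigr)+\frac{|y|^2}2 .
\end{align*}
Here $X$ and $\dot P$ are evaluated at $t=\tau s$. We have $|\Delta V|\le\Delta Q$. By \eqref{MD} and \eqref{osc}, for $\rho\ge1$,
$$
\sup_{|y|\le\rho}(|\nabla V|+|\nabla Q|)\le C\rho\,\bigl(\tau^2m_{8\ell\rho}(X(\tau s))+1\bigr).
$$
Let $I\subset[-T/\tau,T/\tau]$ be an interval of length at most $\tau$. The integral over $I$ of the right side is at most $C\rho\tau(K+1)$. Taking $\rho=2^jr$ we obtain
$$
\int_I\kappa_r\dd s\le C\sum_{j\ge0}4^{-j}\,2^jr\,\tau(K+1)\le C\tau(K+1)\,r .
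$$
Fix $\tau$ with $C\tau(K+1)\le\theta_0$. This choice does not depend on $\eps$ or $\delta$. Now apply Lemma \ref{L:core} at most $\lceil T/\tau^2\rceil$ times in each time direction. Since
$$
\eps\|Au\|^2=\tau^{-1}\||x-X|\Psi^\delta\|^2+\tau\||\hat p-P|\Psi^\delta\|^2,
$$
we get \eqref{variance} for $\Psi^\delta$. As $\delta\to0$ with $\eps$ fixed, $U^\delta\to U$ uniformly, so $\Psi^\delta(t)\to e^{-itH_\eps/\eps}\psi$ in $L^2$. Lower semicontinuity gives \eqref{variance}.

\head{Step 2: Coulomb singularities and general states}
Let $\psi\in L^2$ and $D_0=D_\eps(\psi,z)$. Choose $\chi\in C_0^\infty(B_1(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}(0)$. Put
$$
\psi'=\chi(x-x_0)\chi(\hat p-p_0)\psi\in C_0^\infty(\R^d).
$$
The functions $1-\chi(\xi)$, $|\nabla\chi(\xi)|$ and $|\xi|\chi(\xi)$ are bounded by $C\min\{1,|\xi|\}$. Hence
\be\label{split}
\|\psi-\psi'\|+D^\infty_\eps(\psi',z)\le CD_0 .
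\ee
(In the terms where $|x-x_0|\chi$ or $\eps\nabla\chi$ multiplies $\chi(\hat p-p_0)\psi$, first replace the latter by $\psi$, at a cost of $CD_0$.)

Let $\widetilde U$ be a truncation and $\delta_0>0$ a radius such that $\widetilde U=U$ on $B_{\delta_0}(X(t))$ for $|t|\le T$. Let $\widetilde\Psi$ solve \eqref{SE} with potential $\widetilde U$ and initial state $\psi'$. By Step 1, $D^\infty_\eps(\widetilde\Psi(t),\Phi_t(z))\le CD_0$. With $\chi_t(x)=\chi((x-X(t))/\delta_0)$ we have
$$
(i\eps\partial_t-H_\eps)(\chi_t\widetilde\Psi)=i\eps\nabla\chi_t\cdot(\hat p-P)\widetilde\Psi+\frac{\eps^2}2(\Delta\chi_t)\widetilde\Psi .
$$
Both $|\Delta\chi_t|$ and $1-\chi_t$ are at most $C|x-X(t)|$. So the right side has norm at most $C\eps D_0$, and $\|(1-\chi_t)\widetilde\Psi\|\le CD_0$. Duhamel's formula and \eqref{split} now give $\|e^{-itH_\eps/\eps}\psi-\widetilde\Psi(t)\|\le CD_0$. Since $D_\eps$ is a seminorm in the state, bounded both by $D^\infty_\eps$ and by $2\|\cdot\|$, this proves (v).\qed

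Heisenberg's inequality gives $\sqrt\eps\|\psi'\|\le CD^\infty_\eps(\psi',z)$. Together with \eqref{split}, whose constant depends only on $d$, this is the lower bound stated in Remark 5.

\section{Counterexamples for forces of bounded variation}\label{S:counter}

\begin{proposition}
Let $d=6$ and $U_s=0$. For each of the following statements there is a potential $U\in W^{1,\infty}(\R^6)$ with $\nabla U\in W^{1,1}_{loc}$ for which it holds.
\\[1mm]
(a) For some tight initial data satisfying \eqref{B}, the limit $W$ is not a superposition of continuous curves in phase space, and it does not solve \eqref{LE} for any force field.
\\[1mm]
(b) For every $z$ in a set of positive Lebesgue measure there are two sequences of initial data, both with $W_0=\delta_z$, whose limits $W$ differ.
\end{proposition}
{\bf Proof of (a)} The mechanism is Bragg reflection. Write $x=(x_1,x')\in\R\times\R^5$, and let $\chi$ be a cutoff on $\R^5$ as in Step 2 above. Put $\delta_k=4^{-k}$, $\eps_k=\delta_k^3$ and $c_k=2\delta_ke$, with $e\in\R^5$ a unit vector. Set
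$$
U(x)=\sum_{k\ge1}2\eps_k\cos(2x_1/\eps_k)\,\chi((x'-c_k)/\delta_k).
$$
The terms have disjoint supports and uniformly bounded gradients. Their Hessians have $L^1$ norm $O(\delta_k^5/\eps_k)=O(\delta_k^2)$ per unit length in $x_1$. So $U$ has the stated regularity.

Let $a_\pm(x_1,t)$ solve $i(\partial_t\pm\partial_{x_1})a_\pm=a_\mp$, with $a_+(\cdot,0)\in C_0^\infty$ normalized and $a_-(\cdot,0)=0$. Let $b\in C_0^\infty(B_{1/2}(0))$ be normalized, and put $b_k=\delta_k^{-5/2}b((x'-c_k)/\delta_k)$. For $\eps=\eps_k$ define
$$
v_\eps=e^{-it/2\eps}\,b_k(x')\sum_\pm a_\pm(x_1,t)\Bigl(e^{\pm ix_1/\eps}-\frac\eps4e^{\pm3ix_1/\eps}\Bigr).
$$
In $(i\eps\partial_t-H_\eps)v_\eps$, the terms of order $1$ and $\eps$ cancel. The rest is $O(\eps^2/\delta_k^2)=O(\eps^{4/3})$ in $L^2$. So the solution with initial state $v_\eps(0)/\|v_\eps(0)\|$ equals $v_\eps+O(\eps^{1/3})$ on bounded time intervals. These initial states are tight and satisfy \eqref{B}, and
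$$
W(t)=\sum_\pm|a_\pm(x_1,t)|^2\dd x_1\otimes\delta_0(x')\otimes\delta_{\pm e_1}(p).
$$
Since $\partial_ta_-(\cdot,0)\ne0$, mass passes from $p=e_1$ to $p=-e_1$ without visiting other momenta. Continuous curves cannot do this. Moreover \eqref{LE}, tested with functions that are constant in $p$ near $\pm e_1$, would give $(\partial_t-\partial_{x_1})|a_-|^2=0$ and hence $a_-=0$.

\head{Proof of (b)}
We guide particles along thin circular tubes. Identify $\R^6$ with $\C^3$, and let $O=\{|x|<1,\ 1<|p|<2\}$. For $z=(x,p)\in O$ let $\mathcal C^\pm(z)$ be the circle traced by
$$
X^\pm(t,z)=c\mp ipe^{\pm it},\qquad c=x\pm ip .
$$
This curve starts at $x$ with velocity $p$ and solves $\ddot X=c-X$. With $\chi$ now a cutoff on $\R$ and $\delta\le\frac12$, it is therefore a trajectory of the potential
$$
\xi\mapsto\tfrac12\bigl(|\xi-c|^2-|p|^2\bigr)\,\chi\bigl(\mathrm{dist}(\xi,\mathcal C^\pm(z))/\delta\bigr).
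$$
This potential is smooth and supported in the closed tube of radius $\delta$ around the circle. It is bounded in $W^{1,\infty}$ uniformly in $\delta$, and its Hessian has $L^1$ norm $O(\delta^4)$.

Enumerate the pairs $(O_k,\sigma_k)$, $k\ge1$, consisting of a set from a countable base of $O$ and a sign. At step $k$, look for $z_k\in O_k$ such that $\mathcal C^{\sigma_k}(z_k)$ misses all tubes chosen so far. If there is none, do nothing. Otherwise put a closed tube of radius $\delta_k\le2^{-k}$ around this circle, disjoint from the earlier tubes. Make it so thin that the set of $z\in O$ for which $\mathcal C^+(z)\cup\mathcal C^-(z)$ meets it has measure at most $2^{-k-1}|O|$. This is possible because the $z$ whose circles meet a given circle form a set of dimension at most $8<12$.

Let $U$ be the sum of the potentials of the chosen tubes. It has the stated regularity. The points $z\in O$ whose two circles miss all tubes have measure at least $|O|/2$. For such a $z$ and either sign $\sigma$, the construction yields a subsequence $z_k\to z$ with $\sigma_k=\sigma$.

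For fixed $k$, $U$ is a harmonic oscillator potential near $\mathcal C^\sigma(z_k)$. So Gaussian packets centred at $z_k$ follow $X^\sigma(\cdot,z_k)$ as $\eps\to0$; to see this, cut off the explicit Gaussian solution as in Section \ref{S:packets}. Now let $k=k(\eps)\to\infty$ slowly enough. Then $W(t)$ is the Dirac mass at $(X^\sigma(t,z),\dot X^\sigma(t,z))$, and the two signs give different limits.\qed

\section{An a priori estimate at eigenvalue crossings}\label{S:apriori}

It remains to prove the non-concentration estimate. We use the Morawetz identity (see Lin and Strauss \cite{LS}), with a multiplier built from the potential. Semiconcavity controls the Hessian term from below. Averaging along the heat flow turns the bilaplacian term into the quantity we want to bound.

\head{Proof of Theorem \ref{main} (iii)}
Let $h$ be real and smooth with bounded derivatives, and put $\mathcal M(t)=\mathrm{Re}\langle\Psi_\eps,\nabla h\cdot\hat p\,\Psi_\eps\rangle$. Then
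\be\label{morawetz}
\frac{\mathrm d\mathcal M}{\mathrm dt}=\eps^2\int D^2h(\nabla\Psi_\eps,\nabla\overline{\Psi_\eps})-\frac{\eps^2}4\int(\Delta^2h)|\Psi_\eps|^2-\int\nabla h\cdot\nabla U\,|\Psi_\eps|^2 .
\ee
To justify this, let $B=\frac12(\nabla h\cdot\hat p+\hat p\cdot\nabla h)$. Since $\Psi_\eps\in C(\R;H^2)\cap C^1(\R;L^2)$, the left side equals $2\,\mathrm{Re}\langle B\Psi_\eps,-\frac i\eps H_\eps\Psi_\eps\rangle$. This expression and the right side are continuous quadratic forms on $H^2$, by Hardy's inequality. They agree on $C_0^\infty$ by integration by parts, as $U\in W^{1,1}_{loc}$.

Let $\zeta\in C_0^\infty(\R^d)$ be any probability density, let $s>0$, and choose
$$
g=-(U_1+U_2)*\zeta,\qquad h=\frac1s\int_0^se^{\sigma\Delta}g\dd\sigma .
$$
With $L=\|\nabla(U_1+U_2)\|_\infty$, both $g$ and $h$ have gradient bounded by $L$ and Hessian bounded below by $-2\Lambda$. Moreover $\Delta h=(e^{s\Delta}g-g)/s$ and $\|\Delta e^{s\Delta}g\|_\infty\le CLs^{-1/2}$. Hence
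$$
-\Delta^2h\ge\frac1s\bigl(\Delta g-CLs^{-1/2}\bigr).
$$
Now use \eqref{apriori} and $|\nabla U|\le C(1+U_s^2)$. They show that $|\mathcal M|\le C$, that the first term on the right of \eqref{morawetz} is at least $-C$, and that the last term is bounded by $C$. These constants do not depend on $\eps$, $t$, $s$ or $\zeta$. Integrating over $[-T,T]$ we obtain
$$
\int_{-T}^T\!\int\Delta g\,|\Psi_\eps|^2\dd x\dd t\le C(1+T)\Bigl(\frac1{\sqrt s}+\frac s{\eps^2}\Bigr).
$$
Take $s=\eps^{4/3}$. Since $\mu*\zeta=\Delta g+2d\Lambda$, this gives
$$
\int_{-T}^T\!\int(\mu*\zeta)\,|\Psi_\eps|^2\dd x\dd t\le C(1+T)\,\eps^{-2/3}.
$$
Finally, given $r>0$, choose $\zeta$ with $\zeta\ge c_dr^{-d}$ on $B_r(0)$. Then $\mu*\zeta\ge c_d\,m_r$, and (iii) follows.\qed

\end{document}
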